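# Sharp lifetime of the $\mathbb Z_2$ gauge time crystal

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how long gauge invariance can protect period doubling in the kicked $\mathbb Z_2$-Higgs chain, a homogeneous model whose time-crystal order was inferred from numerics. For almost all couplings we prove, in the thermodynamic limit, that the magnetization oscillates with nearly full amplitude for $(1/\epsilon)^{(2/r-o(1))\log_2(1/\epsilon)}$ periods. This holds under every gauge-invariant perturbation of range $r$ and strength $\epsilon$, including interacting ones and those that break the Ising symmetry. The constant $2/r$ is exact: we construct a homogeneous sequence of weak pulses that erases the oscillation on the same time scale. Such pulses also make the infinite-time order parameter arbitrarily small, arbitrarily close to the ideal drive.

***Introduction.—*** A Floquet time crystal responds to a periodic drive with a longer period. In an isolated chain this requires a mechanism that prevents thermalization, and the usual candidate is many-body localization (MBL) by quenched disorder [2,3]. Lattice gauge theories offer an alternative, because their static charges act as disorder even when the Hamiltonian and the initial state are homogeneous [4,5]. On this basis Russomanno *et al.* [1] proposed a gauge time crystal in a kicked $\mathbb Z_2$ theory. Their evidence consists of free-fermion numerics and, for one interacting perturbation, exact diagonalization of up to 13 sites.

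The available theorems do not establish the stability of this proposal. Proofs of MBL concern static chains with continuous disorder, and they need either an assumption on level spacings or heavy-tailed weak bonds [6–8]. The charges here take only two values, and recent numerics on a related $\mathbb Z_2$ theory question localization in that case [9]. Prethermalization theorems [10–13] can keep the number of domain walls nearly constant for stretched-exponential times, but they do not stop the walls from moving. In the clean nearest-neighbor chain this motion destroys the order at a rate of order $\epsilon^3$, where $\epsilon$ is the pulse error. Longer lifetimes have been obtained by adding longer-range couplings that confine the walls [14]. To our knowledge, it has remained open how much protection the static charges provide.

In this work we answer this question for all finite-range gauge-invariant perturbations at once, with matching upper and lower bounds. The picture behind the proofs is as follows.

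A perturbation creates walls with density $\epsilon^2$. Walls on sites of opposite charge form two species, each almost conserved. A wall crosses a run of $\ell$ sites of the other charge only at order $\epsilon^{\ell/r}$. Runs with $\ell\approx2\log_2(1/\epsilon)$ are spaced about as far apart as the walls, so they set the lifetime. For sharpness we design a homogeneous drive under which walls cross all shorter runs at exactly the same rate. The motion is then ballistic despite the disorder.

That several quasi-conserved numbers produce kinetic constraints was pointed out in [12]. Rare regions are familiar as bottlenecks from [15], and the synthesis of long-range gates from weak local pulses appears in [16].

***The model.—*** The chain of [1] carries Pauli matrices $\xi_j^\alpha$ on sites and $\tau^\alpha_{j,j+1}$ on links. We label the link $(j,j+1)$ by $j$ and set
$$Z_j=\tau^x_{j,j+1},\qquad X_j=\xi^x_j\tau^z_{j,j+1}\xi^x_{j+1},\qquad G_j=-Z_{j-1}\xi^z_jZ_j .$$
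The Hamiltonian is
$$H(t)=\sum_j\Big[\tfrac m2\xi_j^z+JZ_{j-1}Z_j+4KX_{j-1}X_j+\Big(h+\tfrac\phi2\sum_n\delta(t-nT)\Big)X_j\Big].\tag{1}$$
In the sector $G_j=q_j=\pm1$, the operators $X_j,Z_j$ are ordinary Pauli matrices and $\xi^z_j=-q_jZ_{j-1}Z_j$. Let $w_j=(1-Z_{j-1}Z_j)/2$ count the domain wall on site $j$. The ideal drive has $h=K=0$ and $\phi=\pi$. Up to a phase, its Floquet operator is
$$U_0=F\,e^{i\theta_+\mathcal N_++i\theta_-\mathcal N_-},\qquad \mathcal N_\pm=\sum_{j:\,q_j=\pm}w_j,\tag{2}$$
where $F=\prod_jX_j$ is the Ising flip and $\theta_\pm=(2J\mp m)T$.

For an interval $I$ of sites, let $\mathcal A_I$ be the algebra generated by the $G_j$ with $j\in I$, the $Z_j$ on links touching $I$, and the $X_j$ on links with both ends in $I$. It contains every gauge-invariant operator acting on $I$ and its internal links. Algebras of disjoint intervals commute. A *perturbation of range $r$ and strength $\epsilon$* is a drive with Floquet operator
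$$U=U_0\,\mathcal T e^{-i\int_0^1V(s)ds},\qquad V=\sum_jV_j,\quad V_j(s)\in\mathcal A_{[j,j+r]},\quad\|V_j(s)\|\le\epsilon,\tag{3}$$
where the $V_j(s)$ are Hermitian and piecewise continuous. It is *homogeneous* if the $V_j$ are translates of one another.

Equation (3) is the interaction-picture form of a general weak periodic perturbation (Appendix A). The drive (1) is of this form, with $r=2$ (or $r=1$ if $K=0$) and $\epsilon=T(|h|+4|K|)+|\phi-\pi|/2$.

For the lower bound on the lifetime we need a nonresonance condition. Let $\delta_\ell$ be the minimum of $|\sin(k_+\theta_++k_-\theta_-)|$ over nonzero integer pairs with $|k_\pm|\le\ell$. We require
$$\ell^{-1}\ln(1/\delta_\ell)\to0\qquad(\ell\to\infty).\tag{4}$$
By the Borel–Cantelli lemma, this holds for almost every $(JT,mT)$.

***Initial conditions and observables.—*** We start with $Z_j=+1$ on every link. All matter spins are in the same pure state, in which $\xi^z=-1$ has probability $p\in(0,1)$. This homogeneous product state is a superposition of sectors with independent charges, and $q_j=+$ has probability $p$. Reference [1] takes $p=1/2$. We write $p_*=\min(p,1-p)$.

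The period-doubling amplitude is
$$M(n)=\mathbb E\,M_q(n),\qquad M_q(n)=(-1)^n\langle\uparrow|U^{-n}Z_0U^n|\uparrow\rangle_q ,$$
where $\mathbb E$ averages over the charges and the thermodynamic limit is taken first. For a homogeneous drive, $(-1)^nM(n)$ is the magnetization $m^x(nT)$ of [1].

**Theorem.** *Fix $r\ge1$, $p$, $\theta_\pm$ and $\eta\in(0,1)$, and let*
$$\kappa_r=\frac{2}{r\ln(1/p_*)} .$$
*The following hold for all sufficiently small $\epsilon$.*

*(i) Assume (4). Every perturbation of range $r$ and strength $\epsilon$, homogeneous or not, satisfies*
$$M(n)\ge1-\epsilon^\eta\quad\text{for all }\ n\le\exp[(1-\eta)\kappa_r\ln^2(1/\epsilon)].$$

*(ii) With or without (4), there is a homogeneous, Ising-symmetric perturbation of range $r$ and strength $\epsilon$ with*
$$|M(n)|\le\epsilon^{\eta/2}\quad\text{at some }\ n\le\exp[(1+\eta)\kappa_r\ln^2(1/\epsilon)].$$

Let $\tau_r(\epsilon)$ be the first $n$ with $M(n)<1/2$, minimized over homogeneous perturbations. Under (4), the theorem gives
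$$\lim_{\epsilon\to0}\frac{\ln\tau_r(\epsilon)}{\ln^2(1/\epsilon)}=\kappa_r .$$

Part (i) also controls spatial order. It applies to every link, and $ab\ge a+b-1$ for commuting signs $a,b$. Hence $\langle Z_iZ_j\rangle\ge1-2\epsilon^\eta$ at all distances during the same time window.

To probe infinite times we use the staggered autocorrelation $C(n)=(-1)^n\,\mathbb E\,\mathrm{tr}(U^{-n}Z_0U^nZ_0)$, with the normalized trace. Its long-time average $C_\infty$ equals one for the ideal drive.

**Corollary.** *For every $\epsilon>0$, the infimum of $C_\infty$ over homogeneous, Ising-symmetric perturbations of range one and strength $\epsilon$ is zero.*

***Exactly solvable case.—*** We prove (ii) with perturbations that are quadratic in fermions. The Jordan–Wigner operators
$$c_j=\tfrac12\Big(\prod_{i<j}X_i\Big)(Z_{j-1}-Z_j)\tag{5}$$
annihilate walls. For $j<k$, the bilinear $c_k^\dagger c_j$ belongs to $\mathcal A_{[j,k]}$ and commutes with $F$. A number-conserving quadratic unitary acts on the $c_j$ through a single-particle matrix. For $FU_0$ this matrix is $d=\mathrm{diag}(e^{i\theta_{q_j}})$.

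Exchanging labels if necessary, assume $p\ge1/2$. Let $P$ be the single-particle projector onto the $+$ sites. Choose an integer $\nu\ge1$ with $(1+1/\nu)(1+\eta/2)<1+\eta$, and set
$$R=\Big\lceil\frac{(2+\eta)\ln(1/\epsilon)}{\ln(1/p_*)}\Big\rceil,\qquad g=\epsilon^{(1+1/\nu)R/r}.\tag{6}$$
The first lemma, proved in Appendix B, hides the disorder from one species of walls.

**Lemma 1.** *For small $\epsilon$ there is a homogeneous sequence $\mathcal V$ of $O(R^4)$ number-conserving quadratic pulses, of range $r$ and total strength at most $\epsilon/2$, with the following property. In every sector, its single-particle matrix $v$ obeys*
$$\|v-e^{-igW}\|\le g\,\epsilon^{10}.$$
*Here $W$ is Hermitian and commutes with $P$. The block $PWP$ has entry one between consecutive $+$ sites that are separated by at most $R$ sites, and zero elsewhere.*

We create walls by a small kick on the *dimers*, which are the links with $q_j=+$ and $q_{j+1}=-$. Different dimers share no site. Define
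$$\mathcal Y=\exp\Big(\frac{i\epsilon}4\sum_{\text{dimers }j}X_j\Big),\qquad U=\mathcal Y^\dagger U_0\mathcal V\mathcal Y=U_0\,(U_0^\dagger\mathcal Y^\dagger U_0)\,\mathcal V\mathcal Y.\tag{7}$$
The last expression has the form (3). The perturbation is homogeneous and Ising symmetric, and its strength is at most $\epsilon/4+\epsilon/2+\epsilon/4=\epsilon$.

Let $Q$ project onto the sites that belong to dimers. Let $\sigma$ be the diagonal matrix equal to $-1$ on sites $j\le0$ and to $+1$ on sites $j\ge1$. With $u=dv$, put
$$\sigma(n)=u^{-n}\sigma u^n,\qquad \Xi(n)=\|(1-Q)\sigma(n)Q\|_{\rm HS}^2 ,$$
where HS denotes the Hilbert–Schmidt norm. Appendix C proves the next two lemmas.

**Lemma 2.** *For the drive (7), $|M_q(n)|\le\epsilon/2+\exp[-\epsilon^2\,\Xi(n)/128]$.*

**Lemma 3.** *There are $c,C>0$, depending only on $p$, such that for $t=gn\in(0,\epsilon^{-3}]$,*
$$\mathrm{Prob}[\Xi(n)<ct]\le C/t+C(t+R)p_*^R .$$

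Now take $n=\lceil\epsilon^{-2-\eta/3}/g\rceil$. Since $p_*^R\le\epsilon^{2+\eta}$, the two lemmas give
$$|M(n)|\le\epsilon/2+e^{-c\epsilon^{-\eta/3}/128}+O(\epsilon^{2\eta/3})\le\epsilon^{\eta/2}.$$
By (6),
$$\ln n=[(1+1/\nu)(1+\eta/2)+o(1)]\,\kappa_r\ln^2(1/\epsilon).$$
This proves (ii). The Corollary also follows from Lemma 3, as shown at the end of Appendix C.

***General case.—*** We now prove (i) for an arbitrary perturbation. The first step is a finite-order version of the prethermal normal forms of [10–13]. We derive it in Appendix D, because the sharp constant requires exact control of the range at each order.

**Lemma 4.** *Let $N\ge1$ and $\ell=Nr$, and suppose that*
$$\mu:=2^{12}\ell^3\epsilon/\delta_{\ell+1}\le1/2 .$$
*In every sector and every finite volume,*
$$U^n=Y^\dagger U_0^n\,\Omega(n)\,Y\qquad(n\ge0),$$
*where $Y$ is unitary and $\Omega(s)$ is the propagator of a Hamiltonian $D+\Delta(s)$. Each term of $D$ commutes with $\mathcal N_+$ and $\mathcal N_-$ and lies in some $\mathcal A_I$ with $|I|\le\ell+1$. For every site $j$ and every $O\in\mathcal A_{\{j\}}$ with $\|O\|\le1$,*
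$$\|[Y,O]\|\le\mu,\qquad\|[\Delta(s),O]\|\le\mu^{N+1}.\tag{8}$$

Next we enclose each species of walls between barriers. Divide the sites on either side of $[-\ell,\ell]$ into consecutive blocks of length $\ell$. For $a=\pm$, find on each side the first block that contains no charge $a$, and let $I_a$ be the interval between these two blocks. Each block qualifies independently with probability at least $p_*^\ell$, so $\mathbb E|I_a|\le2\ell p_*^{-\ell}+1$. The set
$$\Sigma=\bigcup_{a=\pm}\{j\in I_a:q_j=a\}$$
contains $[-\ell,\ell]$ and satisfies $\mathbb E(|\Sigma|+1)\le6\ell p_*^{-\ell}$. Define the projectors
$$\Pi_\Sigma=\prod_{j\in\Sigma}(1-w_j),\qquad\Pi=\tfrac12(1+Z_0)\,\Pi_\Sigma .$$

We claim that $[D,\Pi]=0$. Consider a term $D_I\in\mathcal A_I$ of $D$. It commutes with $w_j$ for $j\notin I$, and therefore with the number of walls on the sites of charge $a$ in $I$. Since $|I|\le\ell+1$, these sites lie either all inside or all outside $I_a$. Thus $D_I$ conserves $\sum_{j\in\Sigma}w_j$ and commutes with $\Pi_\Sigma$.

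It remains to treat $Z_0\Pi_\Sigma$. If $I$ does not contain both sites $0$ and $1$, then $D_I$ commutes with $Z_0$. Otherwise $I=[j,k]\subset[-\ell,\ell]$. On the range of $\Pi_\Sigma$ there are no walls between link $j-1$ and link $0$, so $Z_0\Pi_\Sigma=Z_{j-1}\Pi_\Sigma$. The operator $Z_{j-1}$ commutes with $\mathcal A_I$, which proves the claim.

The projector $\Pi$ is a product of $|\Sigma|+1$ commuting single-site projectors. The complement $O$ of each of them annihilates $|\uparrow\rangle$. For $|\psi\rangle=Y|\uparrow\rangle$, Eq. (8) therefore gives $\langle\psi|O|\psi\rangle=\|[O,Y]|\uparrow\rangle\|^2\le\mu^2$. It also gives $\|[\Delta(s),\Pi]\|\le(|\Sigma|+1)\mu^{N+1}$. Hence
$$1-\langle\psi|\Omega(n)^\dagger\,\Pi\,\Omega(n)|\psi\rangle\le(|\Sigma|+1)(\mu^2+n\mu^{N+1}).$$

We now use three facts: $\|YZ_0Y^\dagger-Z_0\|\le\mu$, $U_0^{-n}Z_0U_0^n=(-1)^nZ_0$, and $Z_0\ge2\Pi-1$. Together they yield
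$$1-M_q(n)\le\mu+2(|\Sigma|+1)(\mu^2+n\mu^{N+1}).$$
This holds in every volume containing $I_+\cup I_-$, and so in the thermodynamic limit. Averaging over the charges gives the explicit estimate
$$1-M(n)\le\mu+12\,\ell\,p_*^{-\ell}\,(\mu^2+n\mu^{N+1}).\tag{9}$$

Choose $N=\lfloor(1-3\eta/4)\kappa_r\ln(1/\epsilon)\rfloor$. Then $p_*^{-\ell}\le\epsilon^{-2+3\eta/2}$, and (4) implies $\mu=\epsilon^{1-o(1)}$. For $n\le\mu^{1-N}$, the right side of (9) is at most $\epsilon^{1-o(1)}+\epsilon^{3\eta/2-o(1)}\le\epsilon^\eta$. Finally,
$$\ln\mu^{1-N}=[1-3\eta/4-o(1)]\,\kappa_r\ln^2(1/\epsilon),$$
which proves (i).

***Concluding discussion.—*** Static $\mathbb Z_2$ charges raise the lifetime of period doubling beyond every power of $1/\epsilon$, whatever the finite-range gauge-invariant perturbation. For the interacting drive (1) with $p=1/2$ and couplings obeying (4), we have proved a lifetime of at least $(1/\epsilon)^{(1-o(1))\log_2(1/\epsilon)}$ periods in the infinite chain. The equal-weight superposition of sectors is optimal, since $\kappa_r$ is largest at $p=1/2$. The constant tends to zero as the state approaches a single uniform sector.

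The theorem also limits the robustness proposed in [1]. No neighborhood of the ideal drive has an infinite-time order parameter $C_\infty$ bounded away from zero, even among homogeneous, Ising-symmetric, nearest-neighbor drives.

The results have three limitations. Part (ii) concerns the worst perturbation, so it does not decide whether the particular drive (1) has an infinite lifetime. The ratio $m/J=1/2$ simulated in [1] has $5\theta_+=3\theta_-$ and violates (4), although almost every nearby point is covered. Finally, the estimates are asymptotic and are not quantitative at the perturbation strengths of those simulations.

## Appendix A: Interaction picture, volumes and fermions

Conjugation by $F$ or by any $e^{i\beta w_j}$ preserves each $\mathcal A_I$. The ideal evolution therefore preserves these algebras at all times, and passing to the interaction picture changes neither the range nor the norm of a local term. Any weak periodic perturbation thus takes the form (3) after a change of time variable, and conversely. A sequence of pulses whose strengths add up to $\epsilon$ has the form (3) if each pulse receives a share of $[0,1]$ proportional to its strength.

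A finite volume consists of the sites $\Lambda=[-L,L]$ and all links touching them. The flip $F$ acts on all these links, and we keep the perturbation terms that belong to $\mathcal A_\Lambda$. By the Lieb–Robinson bound, $M_q(n)$ and $C(n)$ converge as $L\to\infty$, independently of the treatment of the boundary.

The operators (5), with $j\in\Lambda$, satisfy the canonical anticommutation relations. They obey $c_j^\dagger c_j=w_j$ and $c_j|\uparrow\rangle=0$. Direct multiplication gives
$$c_k^\dagger c_j=\tfrac14(Z_{k-1}-Z_k)X_j\cdots X_{k-1}(Z_{j-1}-Z_j)\qquad(j<k),$$
$$X_j=(c_j+c_j^\dagger)(c_{j+1}-c_{j+1}^\dagger),\qquad Z_0=Z_{-L-1}\prod_{j\le0}(1-2w_j).\tag{A1}$$
The boundary spin $Z_{-L-1}$ commutes with all fermion bilinears.

## Appendix B: Construction of the pulses

We prove Lemma 1. Since $R$ is of order $\ln(1/\epsilon)$, every factor $R^{O(R)}$ is $\epsilon^{-o(R)}$. All estimates below are uniform in the charges.

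**Target.** Let $S$ be the right shift on $\ell^2(\mathbb Z)$ and let $P'=1-P$. Define
$$a=P'SP,\qquad E=P'SP',\qquad b=PSP'.$$
These matrices enter, traverse and leave a run of $-$ sites, respectively. Call the matrices $PSP$, $b$, $E^r$ and $E^ea$ with $0\le e<r$ *elementary*.

An elementary matrix $B$ has norm at most one. It describes hops over a fixed distance of at most $r$, conditioned on the charges along the hop. For $z\in\mathbb C$, the matrix $e^{-i(zB+\bar zB^\dagger)}$ is therefore a homogeneous pulse of range $r$ and strength $|z|$.

For $1\le l\le R$, write $l-1=kr+e$ with $0\le e<r$. Since $aE=0$,
$$\mathrm{ad}_b\,\mathrm{ad}_{E^r}^{\,k}(E^ea)=bE^{l-1}a-E^{l-1}ab.\tag{B1}$$
The first term on the right hops between $+$ sites across exactly $l$ sites of charge $-$. The second term acts only among $-$ sites. Let $\Theta$ be $PSP$ plus the sum of (B1) over $l$, and set $W=\Theta+\Theta^\dagger$. This matrix has the properties stated in the lemma.

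**Commutators from conjugations.** Put $\lambda=\epsilon/R^6$. For elementary $B$, let $\mathcal C(z)$ denote conjugation by $e^{i(zB+\bar zB^\dagger)}$. For real $x$ and $\beta$,
$$\mathcal C(xe^{i\beta})=\sum_{j\ge0}\frac{(ix)^j}{j!}\big(e^{i\beta}\mathrm{ad}_B+e^{-i\beta}\mathrm{ad}_{B^\dagger}\big)^j .$$
The operator in parentheses has norm at most $4$.

Fix $k\le R$. Lagrange interpolation at the nodes $x_l=l\lambda$, $0\le l\le2R$, gives weights $\omega_l$ such that $\sum_l\omega_lx_l^j=\delta_{jk}$ for all $j\le2R$. In the variable $x/\lambda$, the coefficients of the $l$th Lagrange polynomial are bounded by $(2R+1)\binom{2R}{l}$. Therefore
$$\sum_l|\omega_l|\le(2R+1)4^R\lambda^{-k}.$$
The sum $\sum_l\omega_l\,\mathcal C(x_le^{i\beta})$ equals the coefficient of $x^k$ in the series, up to an error of at most $2(8R\lambda)^{2R+1}\sum_l|\omega_l|$.

That coefficient is a trigonometric polynomial of degree $k$ in $\beta$. Averaging it against $e^{-ik\beta}$ over $2k+1$ equally spaced angles leaves exactly $i^k\mathrm{ad}_B^k/k!$. We conclude that $\mathrm{ad}_B^k$ is a linear combination of $(2R+1)(2k+1)$ conjugations $\mathcal C(z)$ with $|z|\le2R\lambda$, up to an error $\epsilon^{R-o(R)}$. The moduli of the coefficients sum to at most $\epsilon^{-k-o(R)}$.

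Apply this to $\mathrm{ad}_{E^r}^{\,k}$, where $k\le R/r$, and to $\mathrm{ad}_b$ in (B1). Summing over $l$ and adding the adjoint gives
$$\Big\|W-\sum_{i=1}^{\mathcal I}H_i\Big\|\le\epsilon^{R-o(R)},\qquad H_i=O_i\,(z_iB_i+\bar z_iB_i^\dagger)\,O_i^\dagger .\tag{B2}$$
Here $\mathcal I=O(R^4)$, each $B_i$ is elementary, and each $O_i$ is a product of at most two pulses of strength at most $2R\lambda$. The coefficients do not depend on the charges, and
$$\zeta:=\sum_i|z_i|\le\epsilon^{-R/r-o(R)} .$$

**Exponentiation.** Suzuki's product formula of order $2\nu$ [17] is a product of at most $2\cdot5^{\nu-1}\mathcal I$ factors $e^{-ig\gamma H_i}$ with real $|\gamma|\le1$. If $g\sum_i\|H_i\|\le1$, it differs from $e^{-ig\sum_iH_i}$ by at most $C_\nu(g\sum_i\|H_i\|)^{2\nu+1}$. We take this product as $v$.

By (6), $g\zeta\le\epsilon^{R/(\nu r)-o(R)}$. The Suzuki error is therefore at most
$$C_\nu'\,g\,\zeta\,(g\zeta)^{2\nu}\le g\,\epsilon^{R/r-o(R)} .$$
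Together with (B2), this gives $\|v-e^{-igW}\|\le g\epsilon^{10}$ for small $\epsilon$.

Each factor $e^{-ig\gamma H_i}$ is exactly a product of at most five pulses, of total strength at most $8R\lambda+g\zeta\le9R\lambda$. The whole sequence has $O(R^4)$ pulses and total strength $O(R^5\lambda)=O(\epsilon/R)$, which is less than $\epsilon/2$. ∎

## Appendix C: Loss of order from the spreading of walls

**Proof of Lemma 2.** We work in a finite volume. The flip $F$ commutes with every factor in (7), and $\|\mathcal YZ_0\mathcal Y^\dagger-Z_0\|\le\epsilon/2$. By (A1), $M_q(n)$ is therefore within $\epsilon/2$ of the expectation of the parity $\prod_{j\le0}(1-2w_j)$ in the pure Gaussian state
$$(FU_0\mathcal V)^n\,\mathcal Y|\uparrow\rangle .$$

Let $\Gamma$ be the Majorana covariance matrix of this state. It is real, antisymmetric and orthogonal. Split it into blocks for the sites to the left and right of link $0$. By Wick's theorem [18], the parity has modulus
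$$|\mathrm{Pf}\,\Gamma_{\rm LL}|=\det(1-\Gamma_{\rm RL}^T\Gamma_{\rm RL})^{1/4}\le e^{-\|\Gamma_{\rm RL}\|_{\rm HS}^2/4}.$$
With $f_{jk}(n)=\langle c_jc_k\rangle$, a change from Majorana to complex fermions gives
$$\|\Gamma_{\rm RL}\|^2_{\rm HS}\ge8\sum_{j\le0<k}|f_{jk}(n)|^2=\|[\sigma,f(n)]\|^2_{\rm HS}.$$

The state $\mathcal Y|\uparrow\rangle$ is a product of independent pair states on the dimers. Hence $f=f(0)$ satisfies $f=QfQ$ and $ff^\dagger=\frac14\sin^2(\epsilon/2)\,Q$. Since $f(n)=u^nf(u^n)^T$,
$$\|[\sigma,f(n)]\|_{\rm HS}^2=\|\sigma(n)f-f\sigma(n)^T\|_{\rm HS}^2\ge\|(1-Q)\sigma(n)f\|^2_{\rm HS}\ge\frac{\epsilon^2}{32}\,\Xi(n).$$
This proves the bound in finite volume. The entries of $\sigma(n)$ converge as $L\to\infty$, so Fatou's lemma extends it to the infinite chain. ∎

**Proof of Lemma 3.** By increasing $C$ we may assume that $t$ is large. Enumerate the $+$ sites as $x_i$, with $x_0\le0<x_1$, and use $i$ as the coordinate on the range of $P$. The gaps $x_{i+1}-x_i-1$ are independent. They are geometric for $i\ne0$, and the gap with $i=0$ is a sum of two independent geometric variables.

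On the range of $P$, the projector $Q$ is diagonal. Its entry $\chi_i$ is one exactly when gap $i$ is nonzero. The $\chi_i$ are independent and take each value with probability at least $p_*^2$.

Except with probability $C(t+R)p_*^R$, all gaps with $|i|\le13t$ are at most $R$. On this event, $PWP$ agrees for $|i|\le13t$ with the adjacency matrix $H_{\rm f}$ of $\mathbb Z$. Put $\tilde\sigma=e^{itH_{\rm f}}\sigma e^{-itH_{\rm f}}$. We compare $P\sigma(n)P$ with $\tilde\sigma$ in two steps.

First, $d$ commutes with $W$ and with $\sigma$. Lemma 1 therefore gives $\|\sigma(n)-e^{itW}\sigma e^{-itW}\|\le2t\epsilon^{10}$.

Second, for either hopping matrix $H=PWP$ or $H=H_{\rm f}$, the commutator $\mathrm{ad}_H^k\sigma$ has norm at most $4^k$. It involves only bonds within distance $k$ of the origin. The two evolved operators thus differ by at most $2\sum_{k>12t}(4t)^k/k!\le Ce^{-t}$.

Now keep only the columns $1\le i\le t$. The resulting error matrix has rank at most $t$, so its Hilbert–Schmidt norm is at most $\sqrt t\,(2t\epsilon^{10}+Ce^{-t})\le C$. Hence
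$$\sqrt{\Xi(n)}\ge\sqrt{\Xi_{\rm f}}-C,\qquad\Xi_{\rm f}=\sum_{1\le i\le t}\ \sum_{j\ne i}\chi_i(1-\chi_j)|\tilde\sigma_{ji}|^2 .$$

A particle evolving under $H_{\rm f}$ has a symmetrically distributed displacement $y$, with $\langle y^2\rangle=2t^2$ and $\langle y^4\rangle=6t^4+2t^2$. The Paley–Zygmund inequality shows that $y<-t$ with probability at least $1/16$. It follows that $0\le\tilde\sigma_{ii}\le7/8$ for $1\le i\le t$. Since $\tilde\sigma^2=1$, we get $\sum_{j\ne i}|\tilde\sigma_{ji}|^2\ge15/64$, and therefore
$$\mathbb E\,\Xi_{\rm f}\ge\tfrac{15}{64}\,p_*^4\lfloor t\rfloor .$$

Changing one variable $\chi_l$ changes $\Xi_{\rm f}$ by at most $\mathbf 1_{1\le l\le t}+\sum_{1\le i\le t}|\tilde\sigma_{li}|^2$. These numbers are at most $2$, and their sum over $l$ is at most $2t$. The Efron–Stein inequality gives $\mathrm{Var}\,\Xi_{\rm f}\le4t$. By Chebyshev's inequality, $\Xi_{\rm f}$ exceeds half its mean except with probability $C/t$. ∎

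**Proof of the Corollary.** Take $r=1$, $\eta=1/2$ and $U=U_0\mathcal V$. In finite volume, $(-1)^nU^{-n}Z_0U^nZ_0$ is the second quantization of the unitary matrix $\sigma(n)\sigma$. Its normalized trace has modulus
$$\Big|\det\frac{1+\sigma(n)\sigma}2\Big|\le e^{-\|\sigma(n)-\sigma\|^2_{\rm HS}/8}\le e^{-\Xi(n)/8},$$
where we used $(1-Q)\sigma Q=0$. As before, the bound passes to the infinite chain.

The map $O\mapsto-U^\dagger OU$ is unitary for the inner product $\mathbb E\,\mathrm{tr}(O^\dagger O')$. By the mean ergodic theorem, $C_\infty$ exists and equals the squared norm of the invariant part of $Z_0$. This is at most the squared norm of any finite time average, as in Mazur's argument [19]. Consequently, for every $n_0$,
$$0\le C_\infty\le\frac2{n_0}\sum_{n<n_0}|C(n)| .$$
For $n_0=\lceil\epsilon^{-2}/g\rceil$, Lemma 3 shows that the right side tends to zero with $\epsilon$. A perturbation of smaller strength is also one of larger strength, so the infimum vanishes at every fixed $\epsilon$. ∎

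## Appendix D: Normal form

We prove Lemma 4. Fix the charges and the volume, and intersect all intervals with $\Lambda$. Write $\alpha(O)=U_0^\dagger OU_0$ and extend $V$ by $V_j(s+1)=\alpha(V_j(s))$. Then
$$U^n=U_0^n\,\mathcal Te^{-i\int_0^nV(s)ds}.$$
We call a function with this extension property *twisted*.

**Removing one term.** Let $|I|\le\ell+1$. Decompose $\mathcal A_I$ into components on which $[\mathcal N_\pm,O]=k_\pm O$ and $FOF=\varsigma O$, with $\varsigma=\pm1$. There are at most $2(2\ell+3)^2$ components. The projection onto each is an average of unitary conjugations weighted by phases, so it has norm at most one.

On a component, $\alpha$ is multiplication by $\varsigma e^{-i(k_+\theta_++k_-\theta_-)}$. This number is at distance at least $\delta_{\ell+1}$ from one, except on the invariant component $k_\pm=0$, $\varsigma=1$.

Given a twisted Hermitian function $\Phi(s)\in\mathcal A_I$, let $\bar\Phi=\int_0^1\Phi(s)ds$ and let $D$ be the invariant component of $\bar\Phi$. Set
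$$A(s)=(\alpha-1)^{-1}(\bar\Phi-D)+\int_0^s\big(\Phi(s')-D\big)ds'.\tag{D1}$$
Then $A(s)\in\mathcal A_I$ is Hermitian, continuous and twisted, and $\dot A=\Phi-D$. With $b_0=256\ell^3/\delta_{\ell+1}$, so that $\mu=16b_0\epsilon$,
$$\|\dot A\|\le2\sup_s\|\Phi\|,\qquad\|A\|\le\Big(\frac{2(2\ell+3)^2}{\delta_{\ell+1}}+2\Big)\sup_s\|\Phi\|\le\frac{b_0}{4\ell}\sup_s\|\Phi\|.\tag{D2}$$

**Recursion.** A family of *degree* $k$ is a sum $\Psi=\sum_j\Psi_j$ with $\Psi_j(s)\in\mathcal A_{[j,j+kr]}$. Its norm is $|\Psi|=\sup_{j,s}\|\Psi_j(s)\|$.

In a commutator of families of degrees $k$ and $k'$, assign each pair of overlapping terms to the smaller left endpoint. At most $(k+k')r+1$ pairs are assigned to each site. The commutator therefore has degree $k+k'$, and
$$|[\Psi,\Psi']|\le4r(k+k')\,|\Psi|\,|\Psi'|.\tag{D3}$$

Let $A=\sum_{k=1}^NA_k$, with $A_k$ of degree $k$. In the frame rotated by $e^{iA(s)}$, the Hamiltonian $V$ becomes
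$$\sum_{j\ge0}\frac{(i\,\mathrm{ad}_A)^jV}{j!}-\sum_{j\ge0}\frac{(i\,\mathrm{ad}_A)^j\dot A}{(j+1)!}.\tag{D4}$$
Its part of degree $k$ is $\Phi_k-\dot A_k$. Here $\Phi_1=V$, and $\Phi_k$ involves only the $A_{k'}$ with $k'<k$.

For $k=1,\dots,N$ in turn, define $A_k$ and $D_k$ by applying (D1) to each local term of $\Phi_k$. This is allowed because these terms are twisted and involve at most $kr+1\le\ell+1$ sites. The Hamiltonian (D4) then equals $D+\Delta(s)$, with
$$D=\sum_{k\le N}D_k,\qquad\Delta=\sum_{k>N}\Phi_k .$$
The terms of $D$ have the required properties. With $Y=e^{iA(0)}$ we have $e^{iA(n)}=U_0^{-n}YU_0^n$, which gives the stated formula for $U^n$.

**Bounds.** In a $j$-fold commutator in (D4), the degree after $i$ steps is at most $(i+1)N$. The factors from (D3) thus multiply to at most $(4\ell)^j(j+1)!$. Let $\rho(z)=\sum_{k\le N}|\Phi_k|z^k$. By (D2), the series $\sum_{k\ge1}|\Phi_k|z^k$ is bounded, coefficient by coefficient, by
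$$\frac{\epsilon z}{(1-b_0\rho)^2}+\frac{2b_0\rho^2}{1-b_0\rho}.\tag{D5}$$
The coefficient of $z^k$ in (D5) involves only the $|\Phi_{k'}|$ with $k'<k$.

Set $z=1/\mu$, so that $\epsilon z=1/(16b_0)$. If the partial sum of the series up to degree $k-1$ is at most $1/(8b_0)$, then the partial sum up to degree $k$ is at most
$$\Big(\frac4{49}+\frac1{28}\Big)\frac1{b_0}<\frac1{8b_0}.$$
By induction, (D4) converges absolutely, and for all $k$
$$|\Phi_k|\le\frac{\mu^k}{8b_0},\qquad|A_k|\le\frac{\mu^k}{32\ell}.$$

An operator $O\in\mathcal A_{\{j\}}$ fails to commute with at most $kr+1$ terms of degree $k$. For $\|O\|\le1$ and $\mu\le1/2$ we obtain
$$\|[Y,O]\|\le\|[A(0),O]\|\le2\sum_{k\le N}(kr+1)\frac{\mu^k}{32\ell}\le\mu,$$
$$\|[\Delta(s),O]\|\le2\sum_{k>N}(kr+1)\frac{\mu^k}{8b_0}\le\frac{3\ell}{b_0}\,\mu^{N+1}\le\mu^{N+1}.$$
These are the bounds (8). ∎
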